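\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{colcombet}{Colcombet's Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand\Oh{\mathcal{O}}
\newcommand\cgC{\mathcal{C}}
\newcommand\cgP{\mathcal{P}}
\newcommand\MSO{\mathrm{MSO}}
\newcommand\CMSO{\mathrm{CMSO}}
\newcommand\dec{\mathsf{dec}}
\DeclareMathOperator\rep{rep}
\DeclareMathOperator\last{top}

\begin{document}

\title{Cliquewidth and local certification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every property expressible in counting monadic second-order logic has a proof labeling scheme with $\Oh(\log n)$-bit certificates on $n$-vertex graphs of bounded cliquewidth.
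This is optimal, and it improves the $\Oh(\log^2n)$ bound of Fraigniaud, Mazoit, Montealegre, Rapaport, and Todinca.
A logarithmic bound was previously known for graphs of bounded treewidth.
We obtain the same bound for certifying optimal solutions, and for certifying membership in any vertex-minor-closed class that excludes a circle graph.
Finally, we show that almost linear certificates become necessary when quantification over sets of edges is allowed.

The main tool is Colcombet's factorization theorem, which Joret, Micek, Pilipczuk, and Walczak used to bound the Boolean dimension of posets.
We use it to find a decomposition that the network can store, and to check this decomposition against the edges of the network.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Local certification measures how much advice the vertices of a network need in order to check a global property while looking only at their neighbors.
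We work with the \emph{proof labeling schemes} of Korman, Kutten, and Peleg~\cite{KKP10}.
A \emph{network} is a connected graph on $n\geq2$ vertices that have distinct identifiers of $\Oh(\log n)$ bits.
Each vertex may also have an input, which is a color from a fixed finite set unless we say otherwise.
A prover gives every vertex a string, called its \emph{certificate}.
A \emph{verifier} is a rule by which a vertex accepts or rejects, based on its identifier, input, and certificate, and on the multiset of certificates of its neighbors.
A property $\Pi$ can be \emph{certified with $f(n)$ bits on a class $\cgC$} if there is a verifier such that
\begin{itemize}
\item every $n$-vertex network in $\cgC$ that satisfies $\Pi$ has certificates of at most $f(n)$ bits that make all vertices accept (\emph{completeness}); and
\item every network, in $\cgC$ or not, that has certificates making all vertices accept satisfies $\Pi$ (\emph{soundness}).
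\end{itemize}

The benchmark in this model is $\Oh(\log n)$ bits.
Göös and Suomela~\cite{GS16} showed that $\Omega(\log n)$ bits are needed even to certify that a cycle is not bipartite.
They also showed that non-$3$-colorability requires $\Omega(n^2/\log n)$ bits on general graphs.
This has led to a search for analogs of Courcelle's theorem, which would provide short certificates for all properties definable in some logic on all graphs of some restricted structure.
The logic $\MSO_1$ allows quantification over vertices and sets of vertices, $\MSO_2$ also allows edges and sets of edges, and $\CMSO_1$ extends $\MSO_1$ by tests for the size of a set modulo a constant.

Feuilloley, Bousquet, and Pierron~\cite{FBP22} certified $\MSO_2$ properties with $\Oh(\log n)$ bits on graphs of bounded treedepth.
Fraigniaud, Montealegre, Rapaport, and Todinca~\cite{FMRT24} obtained $\Oh(\log^2n)$ bits for bounded treewidth.
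This was reduced to $\Oh(\log n)$ by Baterisna and Chang~\cite{BC25} for bounded pathwidth, and by Cook, Kim, and Masařík~\cite{CKM25} for bounded treewidth.

All these graphs are sparse.
The dense counterpart of treewidth is \emph{cliquewidth}~\cite{CO00}: the least number of labels with which a graph can be assembled from single vertices by taking disjoint unions, renaming labels, and adding all edges between two label classes.
Fraigniaud, Mazoit, Montealegre, Rapaport, and Todinca~\cite{FMMRT23} certified $\MSO_1$ properties with $\Oh(\log^2n)$ bits on graphs of bounded cliquewidth.
They gave a logarithmic scheme for recognizing cographs, and their work left the following question open.

\begin{quote}\itshape
Do $\Oh(\log n)$ bits suffice for every $\MSO_1$ property on graphs of bounded cliquewidth?
\end{quote}

Our main result is a positive answer.

\begin{theorem}\label{thm:main}
For every $k$, every $\CMSO_1$ property can be certified with $\Oh(\log n)$ bits on graphs of cliquewidth at most $k$.
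\end{theorem}

The bound is optimal, as cycles have bounded cliquewidth.
Theorem~\ref{thm:main} also extends the logarithmic bound for $\MSO_2$ on graphs of bounded treewidth.
Indeed, those graphs have bounded cliquewidth, and edge quantifiers can be eliminated on graphs of bounded degeneracy~\cite{Courcelle03}.

The key idea comes from the work of Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW23} on posets.
In the scheme of~\cite{FMMRT23}, a vertex stores $\Oh(\log n)$ bits for each of its $\Oh(\log n)$ ancestors in a balanced decomposition tree.
The approach of~\cite{JMPW23} is to leave the tree unbalanced and to apply a theorem of Colcombet~\cite{Colcombet07}, which factorizes it into a \emph{constant} number of levels.
From this factorization they derive a constant number of linear orders on the vertices that determine all adjacencies.
We observe that the position of a vertex in each of these orders can be verified by additions along the tree.

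For this to be of use, the network must be able to store the tree, and an arbitrary decomposition tree cannot be stored.
Our second result, which also relies on Colcombet's Theorem, says that some decomposition tree can.
The \emph{square} $G^2$ of a graph $G$ joins any two vertices at distance at most $2$ in $G$.
The other terms are defined in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:structure}
For every $k$, there are $q$ and $c$ such that the following holds.
For every connected graph $G$ of cliquewidth at most $k$, there is a binary tree $T$ with leaf set $V(G)$ such that $G$ has width at most $q$ on $T$, and $T$ has a routing in $G^2$ of load at most $c$.
\end{theorem}

We prove Theorem~\ref{thm:structure} by a reduction to sparse graphs.
For sparse graphs, we follow the two-step method of Bojańczyk and Pilipczuk~\cite{BP16}, which also underlies~\cite{CKM25}, and we give a full proof of the version that we need.
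Two other recent results are related, although we do not use them.
Bourneuf, Joret, Micek, Milanič, and Pilipczuk~\cite{BJMMP26} apply Simon's factorization to find tree decompositions whose trees are subgraphs, and Siebertz~\cite{Siebertz26} obtains logically definable decompositions for graphs of bounded cliquewidth.

Once a decomposition is stored and checked, dynamic programming over it can be checked as well.
This covers problems such as maximum weight independent set and minimum weight dominating set.

\begin{theorem}\label{thm:opt}
Let $\varphi(S)$ be a $\CMSO_1$ formula with one free set variable.
Suppose that the input of each vertex includes an integer weight of $\Oh(\log n)$ bits and says whether the vertex is marked.
For every $k$, the property that the marked vertices form a set of maximum weight among the sets satisfying $\varphi$ can be certified with $\Oh(\log n)$ bits on graphs of cliquewidth at most $k$.
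\end{theorem}

Our scheme does not certify the exact value of the cliquewidth.
It does give exact recognition of many classes of bounded cliquewidth.
Recall that a \emph{vertex-minor} is obtained by deleting vertices and complementing the subgraphs induced by neighborhoods of vertices.
A \emph{circle graph} is an intersection graph of chords of a circle.

\begin{theorem}\label{thm:vertex-minors}
Let $\cgC$ be a vertex-minor-closed class that excludes some circle graph.
Then membership in $\cgC$ can be certified with $\Oh(\log n)$ bits on the class of all graphs.
\end{theorem}

Examples are the distance-hereditary graphs, the graphs of rankwidth at most $k$, and the graphs of linear rankwidth at most $k$.
Our last result shows that Theorem~\ref{thm:main} does not extend to $\MSO_2$.

\begin{theorem}\label{thm:mso2}
For every $\varepsilon>0$, some $\MSO_2$ property of vertex-colored graphs cannot be certified with $\Oh(n^{1-\varepsilon})$ bits on graphs of cliquewidth at most $4$.
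\end{theorem}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelims} contains the definitions.
We treat sparse graphs in Section~\ref{sec:carvings} and deduce Theorem~\ref{thm:structure} in Section~\ref{sec:dense}.
The linear orders are constructed in Section~\ref{sec:orders}.
Theorems~\ref{thm:main}, \ref{thm:opt}, and~\ref{thm:vertex-minors} are proved in Section~\ref{sec:scheme}, and Theorem~\ref{thm:mso2} in Section~\ref{sec:mso2}.

\section{Overview}\label{sec:overview}

This section is informal, and the later proofs do not depend on it.
The prover describes a decomposition tree of the network $G$, together with a run of a tree automaton for the given property.
The vertices must check that all their certificates describe one tree, and that the graph $G'$ encoded by this tree is $G$.

\subsection*{Storing the tree}

Each node of the tree has a record of $\Oh(\log n)$ bits, which is kept at some vertex.
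The records of two adjacent nodes are compared by copying them along a path.
Consecutive copies may be at distance $2$, because a common neighbor can compare them without storing anything.
So we need to draw the tree in $G^2$ with boundedly many paths through each vertex.

The given tree may be unsuitable.
For instance, a path $x_1\ldots x_n$ has width at most $3$ on the tree that adds the vertices one by one in the order $x_1,x_n,x_2,x_{n-1},\ldots$, but every drawing of this tree sends $\Omega(n)$ paths through the middle.

To find a better tree, we build an auxiliary graph $H$ of bounded degree, whose vertices are the label classes of the given decomposition that still have a neighbor outside.
Every such class is a clique in $G^2$, and this allows us to draw $H$ in $G^2$.
Moreover, small edge cuts of $H$ yield cuts of $G$ with few different neighborhoods.
It thus suffices to decompose $H$ along small edge cuts by a tree that can be drawn in $H$.

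If $H$ has a linear layout with small cuts, then we use induction on the levels of Colcombet's factorization.
At each level, the Ramseyan property shows that a connection between two nearby vertices can be replaced by one that stays nearby.
In general, we cut $H$ recursively into such linear layouts.
Each step creates new paths to be drawn, and we compensate by dividing old paths between two alternative routes.

\subsection*{Checking the edges}

Each vertex learns from the tree its degree in $G'$ and its positions in a constant number of linear orders that determine the edges of $G'$.
By comparing positions with its neighbors, it checks that all its edges in $G$ are edges of $G'$.
Since the degrees agree, no edge is missing.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$.
Graphs are finite and simple.
Multigraphs may have parallel edges but no loops.
A path may consist of one vertex.

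\subsection*{Cuts and routings}

Let $H$ be a multigraph.
For $Y\subseteq V(H)$, let $\delta_H(Y)$ be the set of edges with exactly one end in $Y$; we say that these edges \emph{leave} $Y$.
The multigraph $H$ has \emph{cutwidth} at most $w$ if its vertices can be ordered so that at most $w$ edges leave each prefix.
For a partition $\cgP$ of $V(H)$, the \emph{quotient} $H/\cgP$ has vertex set $\cgP$ and one edge for each edge of $H$ that joins different parts.

A \emph{routing} of a multigraph $F$ in $H$ places every vertex of $F$ at a vertex of $H$, and assigns to every edge of $F$ a path in $H$ between the places of its ends.
Every vertex that belongs to both $F$ and $H$ must be placed at itself.
The \emph{load} of the routing is the maximum, over the vertices $z$ of $H$, of the number of edges of $F$ whose paths contain $z$.

\subsection*{Trees and splits}

All trees are rooted, and $u\prec v$ means that $u$ is a proper ancestor of $v$.
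In a \emph{binary tree}, every node other than a leaf has a left child and a right child.
We let $X(u)$ be the set of leaves in the subtree rooted at $u$.

Let $\Lambda$ be a semigroup.
A \emph{$\Lambda$-labeling} of a tree assigns $\lambda(u,v)\in\Lambda$ to all pairs $u\prec v$ so that $\lambda(u,v)\lambda(v,w)=\lambda(u,w)$ whenever $u\prec v\prec w$.
A \emph{split} of order $p$ assigns a value $s(u)\in[p]$ to every node $u$ other than the root and the leaves.
An \emph{$h$-node} is a node with value $h$.
Two $h$-nodes $u\prec v$ are \emph{$h$-neighbors} if no node between them has a value greater than $h$.
The split is \emph{forward Ramseyan} if
\[\lambda(u,v)\lambda(u',v')=\lambda(u,v)\]
for every $h\in[p]$ and any two pairs $u\prec v$ and $u'\prec v'$ of $h$-neighbors.
We use the result of~\cite{Colcombet07} in the following form, which is proved in~\cite[Section~8]{JMPW23}.

\begin{colcombet}
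For every labeling of a tree by a finite semigroup $\Lambda$, there is a forward Ramseyan split of order $|\Lambda|$.
\end{colcombet}

\subsection*{Decompositions}

Let $E$ be an irreflexive binary relation on a set $X$, such as the adjacency relation of a graph or a strict linear order.
Let $T$ be a binary tree with leaf set $X$, and let $u$ be a node.
Call $x,x'\in X(u)$ equivalent if for every $y\notin X(u)$, we have $(x,y)\in E\Leftrightarrow(x',y)\in E$ and $(y,x)\in E\Leftrightarrow(y,x')\in E$.
The equivalence classes are the \emph{classes at $u$}.
Every class at a child of $u$ is contained in a class at $u$.
The \emph{width of $E$ on $T$} is the maximum number of classes at a node.
A graph of cliquewidth at most $k$ has width at most $k$ on the tree formed by the unions in its construction.

An \emph{NLC-decomposition} on $T$ with a finite label set $Q$ consists of a label $\eta(x)\in Q$ for every leaf $x$, and a function $\rho(v)\colon Q\to Q$ and a relation $R(v)\subseteq Q\times Q$ for every non-root node $v$.
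If $u,v_1,\ldots,v_m=v$ is a downward path, then we let $\rho(u,v)=\rho(v_1)\circ\cdots\circ\rho(v_m)$.
This is a $Q^Q$-labeling of $T$.
We let $\rho(u,u)$ be the identity, and we call $\eta(u,x)=\rho(u,x)\eta(x)$ the \emph{label of $x$ at $u$}.
The decomposition \emph{encodes} the following irreflexive relation on $X$.
If $x\neq y$ have lowest common ancestor $u$, and $v$ is the child of $u$ with $x\in X(v)$, then $(x,y)$ is in the relation if and only if $(\eta(u,x),\eta(u,y))\in R(v)$.
Up to notation, this is the definition used in~\cite{JMPW23}.

\begin{fact}\label{fact:nlc}
A relation of width at most $q$ on $T$ is encoded by an NLC-decomposition on $T$ with $2q$ labels.
\end{fact}

\begin{proof}
Number the classes at every node by elements of $[q]$.
For a child $v$ of $u$ and $x\in X(v)$, we want $\eta(u,x)$ to consist of the number of the class of $x$ at $v$ and the side (left or right) of $v$.
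Working from the leaves up, we can choose $\rho(v)$ accordingly, because $\eta(v,x)$ determines the class of $x$ at $v$.
If $v'$ is the sibling of $v$ and $y\in X(v')$, then the classes of $x$ at $v$ and of $y$ at $v'$ determine whether $(x,y)$ is in the relation.
This defines $R(v)$.
\end{proof}

The encoded relation is definable in monadic second-order logic on the labeled tree.
This gives the following standard fact; see~\cite{CMR00,CE12}.

\begin{fact}\label{fact:automaton}
Fix $Q$ and a $\CMSO_1$ sentence $\psi$ about finitely many binary relations and colors.
There is a deterministic bottom-up finite tree automaton that reads a binary tree with colored leaves, carrying one NLC-decomposition with label set $Q$ for each relation, and accepts if and only if the encoded structure satisfies $\psi$.
\end{fact}

\section{Carvings and routing}\label{sec:carvings}

A \emph{carving} of a multigraph $H$ is a binary tree with leaf set $V(H)$.
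Its \emph{cut size} is the maximum of $|\delta_H(X(u))|$ over its nodes $u$.
A carving is \emph{$c$-good} if it has cut size at most $c$ and a routing in $H$ of load at most $c$.
The goal of this section is the following sparse analog of Theorem~\ref{thm:structure}.

\begin{theorem}\label{thm:sparse}
For every $w\geq1$, there is $c$ such that every connected multigraph with a carving of cut size at most $w$ has a $c$-good carving.
\end{theorem}

Note that every carving of a connected multigraph with at most $m$ edges is $2m$-good, since the carving has at most $2m$ edges.
Good carvings can be combined as follows.

\begin{fact}\label{fact:compose}
Let $\cgP$ be a partition of a multigraph $H$ into connected sets.
If $H/\cgP$ and all $H[Y]$ with $Y\in\cgP$ have $c$-good carvings, then $H$ has a $2c$-good carving.
\end{fact}

\begin{proof}
Let $T_0$ and $T_Y$ be these carvings.
Identify each leaf $Y$ of $T_0$ with the root of $T_Y$.
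Since $|\delta_H(Y)|\leq c$, the resulting carving has cut size at most $2c$.
Keep the routings of the trees $T_Y$.
Move every node of $T_0$ placed at $Y$ to the place of the root of $T_Y$.
As the parts are connected, each path in the routing of $T_0$ lifts to a path in $H$ with the required ends that visits the same parts.
This increases the load by at most $c$.
\end{proof}

We first prove Theorem~\ref{thm:sparse} for bounded cutwidth.

\begin{lemma}\label{lem:linear}
For every $w\geq1$, there is $c$ such that every connected multigraph $K$ of cutwidth at most $w$ has a $c$-good carving.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be an ordering that witnesses the cutwidth.
An edge \emph{crosses} a position $i\in\{0,\ldots,n\}$ if it leaves $\{x_1,\ldots,x_i\}$.
For $i<j$, let $K(i,j)=K[\{x_{i+1},\ldots,x_j\}]$.

Subdivide every edge by one new vertex, called a \emph{port}, for each position that it crosses, in the natural order.
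Add isolated ports so that every position has exactly $w$ ports, and number them by $[w]$.
The \emph{strip} $S(i,j)$ is the subgraph of the result induced by $x_{i+1},\ldots,x_j$ and the ports at positions $i,\ldots,j$.
Two vertices of $K(i,j)$ are connected in $K(i,j)$ if and only if they are connected in $S(i,j)$.

Let $\Lambda$ be the semigroup of partitions of a set of $w$ left points and $w$ right points.
The product $ef$ is formed by identifying the right points of $e$ with the left points of $f$, merging the blocks that intersect, and forgetting the identified points.
Let $\lambda(i,j)\in\Lambda$ be the partition of the ports at positions $i$ (left) and $j$ (right) according to the components of $S(i,j)$.
For $i<j<k$, the strip $S(i,k)$ is obtained by gluing $S(i,j)$ and $S(j,k)$ along the ports at position $j$.
Hence $\lambda$ is a $\Lambda$-labeling of the path $0,1,\ldots,n$ rooted at $0$.
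Let $s$ be a forward Ramseyan split of order $p=|\Lambda|$, given by Colcombet's Theorem.

Let $c_h=4^h(8w+1)$.
We prove the following by induction on $h\in\{0,\ldots,p\}$: if $i<j$ and $s(t)\leq h$ whenever $i<t<j$, then every component of $K(i,j)$ has a $c_h$-good carving.
The case $h=p$ gives the lemma.
For $h=0$, the multigraph $K(i,j)$ has one vertex.

Let $h\geq1$, and let $t_1<\cdots<t_m$ be the $h$-nodes strictly between $i$ and $j$.
Any two of them are $h$-neighbors.
If $m=0$, then the induction hypothesis applies, so assume that $m\geq1$.
In the following claim, $t_0$ means $t_1$, and $t_{m+1}$ means $t_m$.

\begin{claim}\label{claim:local}
Let $1\leq a<b\leq m$.
If two vertices of $K(t_a,t_b)$ are connected in $K(t_1,t_m)$, then they are connected in $K(t_{a-1},t_{b+1})$.
\end{claim}

\begin{proof}
Take a path between them in $S(t_1,t_m)$, and consider its excursions out of $S(t_a,t_b)$.
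An excursion to the right joins two ports at position $t_b$ within $S(t_b,t_m)$.
As $s$ is forward Ramseyan, we have $\lambda(t_b,t_m)=\lambda(t_b,t_{b+1})$, so these ports are also joined within $S(t_b,t_{b+1})$.

An excursion to the left joins two ports at position $t_a$ that are right points in one block of $\lambda(t_1,t_a)$.
They stay in one block after multiplication on the left, and
\[\lambda(t_{a-1},t_a)\lambda(t_1,t_a)=\lambda(t_{a-1},t_a).\]
So they are joined within $S(t_{a-1},t_a)$.
Replacing all excursions proves the claim.
\end{proof}

Suppose that $m\geq2$, and let $C$ be a component of $K(t_1,t_m)$.
We show that $C$ has a $2c_{h-1}$-good carving.
For $\ell\in[m-1]$, call the components of $K(t_\ell,t_{\ell+1})$ contained in $C$ the \emph{cells of layer $\ell$}.
Every cell has a $c_{h-1}$-good carving by induction.
By Fact~\ref{fact:compose}, it suffices to find an $(8w+1)$-good carving of the quotient $C'$ of $C$ by the cells.

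List the cells as $D_1,\ldots,D_r$ in non-decreasing order of layers.
We may assume that $r\geq2$.
Then every cell of layer $\ell$ is incident with an edge crossing $t_\ell$ or $t_{\ell+1}$, so each layer has at most $2w$ cells.
Let $u_1$ be the leaf $D_1$, and for $k=2,\ldots,r$, let $u_k$ be a node with children $u_{k-1}$ and $D_k$.
No edge joins two cells of the same layer.
Hence, if $D_k$ is in layer $\ell$, then every edge leaving $\{D_k\}$ or $\{D_1,\ldots,D_k\}$ crosses $t_\ell$ or $t_{\ell+1}$.
So this carving of $C'$ has cut size at most $2w$.

Place $u_k$ at $D_k$, and use a one-vertex path for the edge $u_kD_k$.
Suppose that $D_k$ and $D_{k+1}$ are in layers $\ell\leq\ell'$.
By Claim~\ref{claim:local}, they are joined by a path in $C'$ within layers $\ell-1,\ldots,\ell'+1$.
Assign this path to $u_ku_{k+1}$.
There are no cells in layers strictly between $\ell$ and $\ell'$, so the path uses only layers $\ell-1$, $\ell$, $\ell'$, and $\ell'+1$.
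Thus every cell lies on at most $4\cdot2w$ of these paths, and the load is at most $8w+1$, as required.

Finally, partition a component of $K(i,j)$ into components of $K(i,t_1)$, of $K(t_m,j)$, and (if $m\geq2$) of $K(t_1,t_m)$.
All these have $2c_{h-1}$-good carvings.
The quotient is connected and has at most $2w$ edges, so it has a $4w$-good carving.
Fact~\ref{fact:compose} completes the induction step.
\end{proof}

For the rest of this section, we fix a connected multigraph $H$ and a carving of $H$ of cut size at most $w$.
A \emph{piece} is the vertex set of a component of $H[X(u)]$, for some node $u$.
Any two pieces are nested or disjoint, the set $V(H)$ and all singletons are pieces, and at most $w$ edges leave any piece.

The maximal pieces properly contained in a piece $Y$ are its \emph{children}, and $Y$ is their \emph{parent}.
Suppose that $|Y|\geq2$.
Let $u$ be the lowest node with $Y\subseteq X(u)$, and let $v$ and $v'$ be its children.
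Then the children of $Y$ are the components of $H[X(v)]$ and $H[X(v')]$ contained in $Y$.
In particular, at most $w$ edges join distinct children of $Y$.

The next lemma and the way it is used are adapted from~\cite{BP16}.

\begin{lemma}\label{lem:two-paths}
Let $U$ be a piece with $|U|\geq2$, and let $a,b\in U$, possibly with $a=b$.
There is a partition $\cgP$ of $U$ into smaller pieces, including $\{a\}$ and $\{b\}$, such that the quotient $K=H[U]/\cgP$ has the following properties:
\begin{enumerate}
\item there are two paths from $\{a\}$ to $\{b\}$ in $K$ that share only singleton parts;
\item $K$ has cutwidth at most $5w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a piece $Y\subseteq U$ \emph{unavoidable} if it meets every $a$--$b$ path in $H[U]$, and \emph{avoidable} otherwise.
Let $\cgP$ consist of the maximal pieces among those contained in $U$ that are avoidable or singletons.
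All pieces in $U$ that contain $a$ or $b$ are unavoidable.
Hence $\cgP$ is a partition of $U$ into smaller pieces, including $\{a\}$ and $\{b\}$.
The parent of every part is unavoidable, and every unavoidable piece is a union of parts.

A part that lies on all paths from $\{a\}$ to $\{b\}$ in $K$ is unavoidable, so it is a singleton.
Thus (1) follows from Menger's theorem, applied with capacity $2$ on the singleton parts and capacity $1$ on the other parts.

We turn to (2).
For a minimal unavoidable piece $Z$, let $L(Z)$ be the set of vertices reachable from $a$ in $H[U\setminus Z]$, which is empty if $a\in Z$.
It is a union of parts.
Every edge of $H[U]$ that leaves $L(Z)$ ends in $Z$, so there are at most $w$ such edges.
Any piece in $U\setminus Z$ is connected, and therefore it is contained in $L(Z)$ or disjoint from $L(Z)$.

Let $Z$ and $Z'$ be distinct, and hence disjoint, minimal unavoidable pieces.
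Take an $a$--$b$ path in $H[U]$, and suppose that it meets $Z$ first.
Then $Z\subseteq L(Z')$.
Its last vertex in $Z\cup Z'$ lies in $Z'$, as otherwise $b\in L(Z')$.
It follows that $Z'$ is disjoint from $L(Z)$, as otherwise $b\in L(Z)$.
Consequently, $L(Z)\cup Z\subseteq L(Z')$.
We can therefore list the minimal unavoidable pieces as $Z_1,\ldots,Z_m$ so that the sets $L_j=L(Z_j)$ satisfy $L_j\cup Z_j\subseteq L_{j+1}$.
Let $L_0=\emptyset$ and $L_{m+1}=U$, and let $M_j=L_{j+1}\setminus L_j$ for $0\leq j\leq m$.

Let $Y$ be the parent of a part contained in $M_j$.
We show that $Y$ contains $Z_j$ or $Z_{j+1}$.
Since $Y$ is unavoidable, it contains some $Z_i$, and it is disjoint from every minimal unavoidable piece that it does not contain.
If $i<j$ and $Y\cap Z_j=\emptyset$, then $Z_i\subseteq L_j$ gives $Y\subseteq L_j$, although $Y$ meets $M_j$.
If $i>j+1$ and $Y\cap Z_{j+1}=\emptyset$, then $Y\cap M_j\neq\emptyset$ gives $Y\subseteq L_{j+1}\subseteq L_i$, although $Z_i\subseteq Y$.
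This proves the assertion.

Divide the parts contained in $M_j$ into two groups: those whose parent contains $Z_j$ (none if $j=0$), and the others.
Within each group, the parents form a chain under inclusion.
Order all parts by $j$, then by group, and then from larger parents to smaller ones.
Consider the prefix ending with a part $P\subseteq M_j$, and let $Y$ be the parent of $P$.
There are three kinds of edges of $K$ leaving this prefix.
\begin{itemize}
\item An edge with an end outside $M_j$ leaves $L_j$ or $L_{j+1}$.
There are at most $2w$ such edges.
\item An edge between the two groups of $M_j$ leaves the largest parent of a part in the second group.
Indeed, that parent contains the whole second group and no part of the first group.
There are at most $w$ such edges.
\item An edge within the group of $P$ has its later end in $Y$.
The part containing its earlier end is a child of $Y$ or is disjoint from $Y$.
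So the edge joins distinct children of $Y$ or leaves $Y$.
There are at most $2w$ such edges.
\end{itemize}
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $d-2$ be the constant given by Lemma~\ref{lem:linear} for cutwidth $5w$, and let $r=2d(w+1)^2$.
Fix a vertex $o$ of $H$.
A \emph{terminal} of a piece $U$ is a vertex of $U$ that equals $o$ or is incident with an edge leaving $U$.
Every piece has between $1$ and $w+1$ terminals.
A terminal of $U$ is also a terminal of every smaller piece that contains it.
A \emph{request} at $U$ is an ordered pair of terminals of $U$, possibly equal.
The theorem follows from the next claim, applied to $V(H)$ with no requests.

\begin{claim}
Let $U$ be a piece with a terminal $z$.
Consider a list of requests at $U$, of length at most $r$ if $|U|\geq2$ and at most $r+d$ if $|U|=1$.
Then there are
\begin{itemize}
\item a binary tree with leaf set $U$ such that $|\delta_H(X(u))|\leq w+d$ for each of its nodes $u$,
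\item a routing of this tree in $H[U]$ that places the root at $z$, and
\item for each request in the list, a path in $H[U]$ between its two terminals,
\end{itemize}
such that every vertex lies on at most $r+d$ paths in total.
\end{claim}

We use induction on $|U|$.
The case $|U|=1$ is immediate, so let $|U|\geq2$.
By adding requests, we may assume that there are exactly $r$ of them.
Then some pair $(a,b)$ is requested at least $2d$ times.
Let $\cgP$ and $K$ be given by Lemma~\ref{lem:two-paths} for this pair, and let $T_0$ be a $(d-2)$-good carving of $K$.
Move the root of $T_0$ to the part containing $z$, and reroute the two edges at the root.
The load is now at most $d$.

Assign $d$ copies of the request $(a,b)$ to each of the two paths from Lemma~\ref{lem:two-paths}.
For every other request, choose any path in $K$ between the parts containing its terminals.
A part that is not a singleton lies on at most $r-d$ of these $r$ paths.
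Together with the routing of $T_0$, we have at most $r$ paths through each such part, and at most $r+d$ paths through each singleton.

Choose a terminal $z_Y$ of every part $Y$, with $z_Y=z$ if $z\in Y$.
Move the nodes of $T_0$ placed at $Y$ to $z_Y$.
Each of our paths in $K$ now has prescribed endpoints in $U$.
If it visits a part $Y$, then it enters $Y$ at a prescribed endpoint or through an edge of $\delta_H(Y)$, and it exits likewise.
It thus defines one request at $Y$.

Apply the induction hypothesis to each part $Y$, with the terminal $z_Y$ and these requests.
Identify the root of the resulting tree with the leaf $Y$ of $T_0$.
Expand every path in $K$ to a path in $H[U]$ by inserting the paths obtained for its requests.
The paths through a vertex of $Y$ are then exactly those counted by the induction hypothesis for $Y$, so there are at most $r+d$ of them.
For a node $u$ of $T_0$, at most $d$ edges join $X(u)$ to the rest of $U$, and at most $w$ edges join it to $V(H)\setminus U$.
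This proves the claim and the theorem.
\end{proof}

\section{Cliquewidth and routing}\label{sec:dense}

We now prove Theorem~\ref{thm:structure}.
Let $G$ be a connected graph of cliquewidth at most $k$, which we may assume to have at least two vertices.
Fix a binary tree $T_0$ on which $G$ has width at most $k$.
We represent $G$ by a forest with additional edges that stand for complete bipartite subgraphs.
Similar representations are used in the study of twin-width~\cite{BNOST24}.

A class at a node $u$ of $T_0$ is \emph{live} if its vertices have a neighbor outside $X(u)$.
A class at a descendant of $u$ that is contained in a live class at $u$ is also live.
Let $H_0$ be the graph whose vertices are the pairs $(u,A)$ with $A$ a live class at $u$, and whose edges are of two kinds:
\begin{itemize}
\item a \emph{vertical} edge leads from $(v,A)$ up to $(u,B)$ if $u$ is the parent of $v$ and $A\subseteq B$;
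\item a \emph{horizontal} edge joins $(v,A)$ and $(v',A')$ if $v$ and $v'$ are siblings and $G$ has an edge between $A$ and $A'$.
\end{itemize}
In the second case, $G$ has all edges between $A$ and $A'$.
For every $x\in V(G)$, the pair $(x,\{x\})$ is a vertex of $H_0$, and we identify it with $x$.
The maximum degree of $H_0$ is at most $3k+1$.

The nodes at which a given set $A$ is a live class form a vertical path in $T_0$.
Let $\last(A)$ be the highest of them.
If $u$ is the lowest of them, then we call the vertex $(u,A)$ \emph{initial}.
Call a vertex \emph{idle} if it is not initial and has no horizontal edge.
An idle vertex $(u,A)$ has exactly one lower neighbor, which has the same set $A$.
It also has an upper neighbor, because $A$ has a neighbor outside $X(u)$ but none below the sibling of $u$.
Let $H$ be obtained from $H_0$ by suppressing the idle vertices, each time replacing two vertical edges by one.
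Note that $V(G)\subseteq V(H)$.

Call a walk in $H$ \emph{legal} if it consists of zero or more upward steps, one horizontal step, and zero or more downward steps, in this order.

\begin{fact}\label{fact:legal}
Two vertices $x,y$ of $G$ are adjacent if and only if $H$ has a legal walk from $x$ to $y$.
Moreover, $H$ is connected and has a carving of cut size at most $k(3k+1)$.
\end{fact}

\begin{proof}
If $xy$ is an edge, then the classes containing $x$ or $y$ at nodes strictly below their lowest common ancestor are live, and they give a legal walk.
Conversely, if the horizontal step of a legal walk from $x$ to $y$ goes from $(v,A)$ to $(v',A')$, then $x\in A$ and $y\in A'$, so $xy$ is an edge.
Every vertex of $H$ is joined to $V(G)$ by downward steps, so $H$ is connected.

Build a carving of $H_0$ by following $T_0$ from the leaves up.
At a non-leaf node $u$, join the trees built for its children, and then add the vertices $(u,A)$ one at a time.
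Every edge leaving a set formed at this stage has an end of the form $(u,A)$.
So the cut size is at most $k(3k+1)$.
Removing the idle vertices gives a carving of $H$ whose cut size is no larger.
\end{proof}

Small edge cuts of $H$ translate to $G$ as follows.

\begin{fact}\label{fact:cuts}
If $Y\subseteq V(H)$ and $|\delta_H(Y)|\leq c$, then the vertices of $V(G)\cap Y$ have at most $4^c$ different neighborhoods in $V(G)\setminus Y$.
\end{fact}

\begin{proof}
Consider the at most $2c$ steps that traverse an edge of $\delta_H(Y)$ in one of the two directions.
For $x\in V(G)\cap Y$, let $D(x)$ be the set of these steps that occur in legal walks starting at $x$.
Suppose that $D(x)=D(x')$ and that $x$ has a neighbor $y\in V(G)\setminus Y$.
A legal walk from $x$ to $y$ uses some step $e\in D(x')$.
Follow a legal walk from $x'$ up to and including $e$, and continue along the first walk.
The result is legal, since $e$ itself determines whether the horizontal step has already been taken.
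So $x'$ is adjacent to $y$.
\end{proof}

The next lemma is the reason for working in the square of $G$.

\begin{lemma}\label{lem:host}
The graph $H$ has a routing in $G^2$ of load $\Oh(k^2)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the family of all sets that occur as live classes.
Any two members are nested or disjoint, and all singletons are members.
We choose a \emph{representative} $\rep(A)\in A$ for each $A\in\mathcal L$.
Order $V(G)$ arbitrarily.
If $|A|\geq2$, then the maximal members properly contained in $A$ form a partition of $A$.
Take one of them that does not contain $\min A$, and let $\rep(A)$ be its minimum.
Then $A$ is the smallest member that contains $\rep(A)$ as a non-minimum element.
Thus, counting singletons as well, every vertex represents at most two members of $\mathcal L$.

Next, we \emph{charge} each horizontal edge $(v,A)(v',A')$ to one of $A$ and $A'$.
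We choose the set whose top node is deeper, breaking ties arbitrarily.
Suppose that the edge is charged to $A$, and let $t=\last(A)$.
If $t=v$, then it is one of the at most $k$ horizontal edges at $(t,A)$.
Otherwise, $t$ lies on the path from $v'$ to $\last(A')$, so $A'$ is one of the at most $k$ classes at $t$.
The sets $A$ and $A'$ determine $v$ and $v'$.
Hence at most $2k$ edges are charged to $A$.

We define the placement $\pi$.
If $(u,A)$ is initial, then let $\pi(u,A)=\rep(A)$.
In particular, every vertex of $G$ is placed at itself.
Every other vertex $(u,A)$ of $H$ has a horizontal edge.
Choose one, and let $\pi(u,A)$ be the representative of the set to which it is charged.
In all cases,
\begin{equation}\label{eq:near}
\pi(u,A)\text{ is equal or adjacent in $G$ to }\rep(A).
\end{equation}
At most $2(1+4k)$ vertices of $H$ are placed at any one vertex of $G$.

For each edge of $H$, we give a sequence of vertices whose consecutive terms are at distance at most $2$ in $G$.
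Removing repetitions turns it into a path in $G^2$.
\begin{itemize}
\item For a vertical edge from $(v,A)$ up to $(u,A)$, take $\pi(v,A),\pi(u,A)$.
This is valid by~\eqref{eq:near}.
\item For a vertical edge from $(v,A)$ up to $(u,B)$ with $A\neq B$, the vertex $(u,B)$ is initial.
Take $\pi(v,A),\rep(A),\rep(B)$.
The last two terms lie in the live class $B$, so they have a common neighbor.
\item For a horizontal edge $(v,A)(v',A')$ charged to $A$, take $\pi(v,A),\rep(A),\pi(v',A')$.
Each of the last two terms is equal or adjacent to $\rep(A')$.
\end{itemize}
A vertex of $G$ is an end of at most $2(1+4k)(3k+1)$ sequences.
Each set $A$ supplies the middle term for at most one edge of the second kind and at most $2k$ edges of the third kind.
So the load is $\Oh(k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Fact~\ref{fact:legal} and Theorem~\ref{thm:sparse}, the graph $H$ has a $c_1$-good carving $T_1$, where $c_1$ depends only on $k$.
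Let $T$ be the binary tree that $T_1$ induces on the leaves in $V(G)$ and their lowest common ancestors.
By Fact~\ref{fact:cuts}, the width of $G$ on $T$ is at most $4^{c_1}$.

The edges of $T$ correspond to edge-disjoint paths of $T_1$.
By concatenating the assigned paths and shortening the resulting walks, we obtain a routing of $T$ in $H$ of load at most $c_1$.
Compose it in the same way with the routing from Lemma~\ref{lem:host}, and let $c_2$ be the load of the latter.
A vertex $z$ of $G$ lies on the image of a path $P$ of $H$ only if $P$ contains an end of one of the at most $c_2$ edges of $H$ routed through $z$.
So we obtain a routing of $T$ in $G^2$ of load at most $2c_1c_2$.
\end{proof}

\section{Boolean realizers}\label{sec:orders}

This section provides the linear orders used for checking edges.
The construction is that of~\cite[Section~7]{JMPW23}, which builds on the color detection of Felsner, Mészáros, and Micek~\cite{FMM20}.
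We go through it because we need an additional property: the orders have bounded width on the same tree.
We write $[\,\cdot\,]$ for the truth value of an assertion.

\begin{lemma}\label{lem:orders}
For every finite set $Q$, there are an integer $d$ and a function $\dec\colon\{0,1\}^d\to\{0,1\}$ such that the following holds.
If a relation $E$ is encoded by an NLC-decomposition on $T$ with label set $Q$, then there are linear orders $<_1,\ldots,<_d$ on the leaves, each of width at most $2$ on $T$, such that for all distinct leaves $x$ and $y$,
\begin{equation}\label{eq:decode}
(x,y)\in E\quad\Longleftrightarrow\quad\dec\bigl([x<_1y],\ldots,[x<_dy]\bigr)=1.
\end{equation}
\end{lemma}

\begin{proof}
The first order is the left-to-right order of the leaves, which has width $1$.
For distinct leaves $x$ and $y$, let $u$ denote their lowest common ancestor.
For a set $W$ of nodes that contains the root and all leaves, let $x_W$ be the first node of $W$ after $u$ on the path from $u$ to $x$.
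Define $y_W$ in the same way.

\begin{claim}\label{claim:detect}
For every $\beta\colon W\to\{0,1\}$, there are two linear orders of width at most $2$ on $T$ such that comparing $x$ and $y$ in them and in the left-to-right order determines $\beta(x_W)$ and $\beta(y_W)$, by a fixed rule.
\end{claim}

\begin{proof}
The ancestor relation of $T$ induces a tree on $W$, in which $x_W$ and $y_W$ are siblings.
Ordering the children of every node of this tree gives a linear order on the leaves.
For the first order, list the children with $\beta=0$ from left to right, followed by the children with $\beta=1$ from right to left.
For the second order, exchange these two blocks.
Suppose that $x$ is to the left of $y$.
Then $x$ precedes $y$ in the first order exactly when $\beta(x_W)=0$, and in the second order exactly when $\beta(y_W)=0$.

Now fix a node $t$ of $T$ and a leaf $y\notin X(t)$, and let $x$ range over $X(t)$.
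The nodes $u$ and $y_W$ do not change, and neither does the left-to-right comparison of $x$ and $y$.
The node $x_W$ is either constant or the first node of $W$ on the path from $t$ to $x$, including $t$.
So the value of $\beta$ at the latter node determines the class of $x$ at $t$ in both orders.
\end{proof}

Apply Colcombet's Theorem to the labeling $\rho$, obtaining a forward Ramseyan split $s$ of order $p=|Q|^{|Q|}$.
Set $s=p+1$ on the root and the leaves.
For $h\in[p+1]$, let $W_h=\{v\colon s(v)\geq h\}$.
For a non-root node $v\in W_h$, let $f_h(v)=\rho(v',v)$, where $v'$ is the lowest proper ancestor of $v$ in $W_h$.
The \emph{parity} of a node $v$ is the parity of the number of its proper ancestors with value $s(v)$.
For $h\in[p]$ and $i\in\{0,1\}$, let $W_{h,i}$ consist of $W_{h+1}$ and the $h$-nodes of parity $i$.

The \emph{type} of a non-root node $v$ consists of $s(v)$, its parity, the relation $R(v)$, the functions $f_h(v)$ for $h\leq s(v)$, and the label $\eta(v)$ if $v$ is a leaf.
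It takes a bounded number of bits.
Apply Claim~\ref{claim:detect} to each of these bits on each of the sets $W_h$ and $W_{h,i}$, with an arbitrary value at the root.
The comparisons of $x$ and $y$ in the resulting orders determine the types of $x_W$ and $y_W$ for all these sets $W$.

Let $v_h=x_{W_h}$.
Then $v_1$ is a child of $u$ and $v_{p+1}=x$, so we know $R(v_1)$, $\rho(u,v_1)=f_1(v_1)$, and $\eta(x)$.
We show that we also know $\rho(v_h,v_{h+1})$ for each $h\in[p]$.
If $s(v_h)>h$, then it is the identity.
Otherwise, let $v_h=z_1,\ldots,z_m$ be the $h$-nodes on the path from $v_h$ to $v_{h+1}$.
Any two of them are $h$-neighbors, and their parities alternate.
Let $i$ be the parity opposite to that of $z_1$.
The node $x_{W_{h,i}}$ is $v_{h+1}$ if $m=1$ and $z_2$ if $m\geq2$, and its type tells us which case holds.
In the first case, $\rho(v_h,v_{h+1})=f_h(v_{h+1})$.
In the second case, the forward Ramseyan property gives $\rho(z_1,z_m)=\rho(z_1,z_2)$, and thus
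\[\rho(v_h,v_{h+1})=f_h(z_2)\circ f_h(v_{h+1}).\]
By composing these functions, we obtain $\eta(u,x)$.
We obtain $\eta(u,y)$ symmetrically.
Together with $R(v_1)$, these labels decide whether $(x,y)\in E$.
This procedure depends only on $Q$, and it defines $\dec$.
\end{proof}

\section{Certification}\label{sec:scheme}

We now assemble the schemes for Theorems~\ref{thm:main}, \ref{thm:opt}, and~\ref{thm:vertex-minors}.

\subsection*{Storing a tree}

An \emph{annotated tree} for a network $G$ is a binary tree with leaf set $V(G)$ in which every node carries a string, called its \emph{annotation}.
A \emph{test} consists of two computable conditions.
The \emph{tree condition} is imposed at every non-leaf node.
It depends on the annotations of the node and its two children, and on whether the node is the root.
The \emph{vertex condition} is imposed at every $x\in V(G)$.
It depends on the input of $x$, the annotation of the leaf $x$, and the multiset of annotations of the neighbors of $x$ in $G$.

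\begin{lemma}\label{lem:simulate}
For every test, there is a verifier with the following properties.
\begin{enumerate}
\item If all vertices of a network $G$ accept, then some annotated tree for $G$ passes the test.
\item If an annotated tree for $G$ passes the test, has annotations of at most $b$ bits, and has a routing in $G^2$ of load at most $c$, then some certificates of $\Oh(c(b+\log n))$ bits make all vertices accept.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{name} is a pair consisting of an identifier and an integer.
A \emph{record} consists of a name, an annotation, a non-negative depth, at most one parent name, and either no child names or two distinct ones (left and right).
A \emph{copy} consists of a record, a non-negative counter, and the identifier of a \emph{helper}.
The certificate of a vertex $z$ contains the identifier of $z$, a root name, a list of records \emph{hosted} by $z$, and a list of copies \emph{held} by $z$.
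Let $N[z]$ be the closed neighborhood of $z$.
The vertex $z$ makes the following checks.
\begin{itemize}
\item[(a)] Its identifier is stated correctly, and its root name agrees with those of its neighbors.
The records that it hosts have distinct names, all containing its identifier.
Exactly one of these records has no children.
\item[(b)] For every copy that it holds, either the counter is $0$ and $z$ hosts the record, or the counter is positive and the helper is in $N[z]$.
\item[(c)] For every copy held in $N[z]$ with a positive counter and with helper $z$, some copy held in $N[z]$ has the same record and a smaller counter.
\item[(d)] For every record $u$ that it hosts, it holds copies of records with the parent and child names listed in $u$.
The parent lists $u$ as a child.
The children list $u$ as their parent and have greater depth.
If $u$ has no parent, then its name is the root name.
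\item[(e)] The tree condition holds at every hosted record with children.
The vertex condition holds for the childless records hosted by $z$ and its neighbors.
\end{itemize}

Suppose that all vertices accept.
By (a), all hosted records have distinct names, and all vertices have the same root name, since $G$ is connected.
By (b), (c), and induction on the counter, the record in every copy is hosted somewhere.
Hence (d) shows that the hosted records form one binary tree.
By (a), its leaves correspond bijectively to the vertices, and by (e), it passes the test.
This proves (1).

For (2), let the record of each node be hosted where the routing places that node.
Every node is an end of an edge, so each vertex hosts at most $2c$ records.
Let $uv$ be an edge of the tree, and let $z_0\ldots z_m$ be its path, where $z_0$ hosts $u$.
Give $z_i$ a copy of the record of $u$ with counter $i$.
For $i>0$, choose its helper in $N[z_{i-1}]\cap N[z_i]$.
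Do the same for $v$ in the opposite direction.
Each vertex holds at most $2c$ copies, and all checks succeed.
\end{proof}

\subsection*{Checking degrees}

Consider an NLC-decomposition with label set $Q$.
Its \emph{degree tables} are the integers $a(v,\gamma)$ and $b(v,\gamma)$, for nodes $v$ and labels $\gamma$, defined by the following equations.
At a leaf $x$, we have $a(x,\gamma)=[\gamma=\eta(x)]$.
At the root, all values of $b$ are $0$.
At a non-leaf node $u$, for each child $v$ with sibling $v'$, we have
\begin{align*}
a(u,\gamma)&=\sum_{\alpha\colon\rho(v)\alpha=\gamma}a(v,\alpha)+\sum_{\alpha\colon\rho(v')\alpha=\gamma}a(v',\alpha),\\
b(v,\gamma)&=b(u,\rho(v)\gamma)+\sum_{\alpha\colon(\rho(v)\gamma,\,\rho(v')\alpha)\in R(v)}a(v',\alpha).
\end{align*}

\begin{fact}\label{fact:degrees}
If the decomposition has $n$ leaves and encodes $E$, then these equations have a unique solution.
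Its entries lie in $\{0,\ldots,n\}$, and for every leaf $x$, the entry $b(x,\eta(x))$ is the out-degree of $x$ in $E$.
\end{fact}

\begin{proof}
By induction from the leaves, $a(v,\gamma)$ counts the leaves in $X(v)$ with label $\gamma$ at $v$.
By induction from the root, $b(v,\gamma)$ is determined and is at most $n-|X(v)|$.
The same induction shows that for $x\in X(v)$, the entry $b(v,\eta(v,x))$ counts the leaves $y\notin X(v)$ with $(x,y)\in E$.
\end{proof}

\subsection*{The schemes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be the sentence to be certified.
Let $q$ and $c$ be given by Theorem~\ref{thm:structure}, where we may assume that $q\geq2$.
Let $Q$ have size $2q$, and let $d$ and $\dec$ be given by Lemma~\ref{lem:orders}.
Let $\psi$ be the sentence about relations $E,<_1,\ldots,<_d$ which says that every $<_i$ is a strict linear order, that \eqref{eq:decode} holds for all distinct $x$ and $y$, and that $\varphi$ holds with $E$ as the adjacency relation.
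Take the automaton for $\psi$ from Fact~\ref{fact:automaton}.

We define a test.
The annotation of a node contains its data in $d+1$ NLC-decompositions with label set $Q$, one for each relation.
It also contains its entries in the corresponding degree tables, and a state of the automaton.
For a leaf $x$, let $\deg(x),\deg_1(x),\ldots,\deg_d(x)$ be the entries $b(x,\eta(x))$ for $E,<_1,\ldots,<_d$, respectively.

The tree condition checks the equations for the degree tables and the transition of the automaton.
At the root, it also checks that the state is accepting.
The vertex condition at $x$ checks the equations for the leaf $x$, and that the state at $x$ is the correct one for its data and its input color.
In addition, it checks that $x$ has exactly $\deg(x)$ neighbors in $G$, and that every neighbor $y$ satisfies
\begin{equation}\label{eq:check}
\dec\bigl([\deg_1(x)>\deg_1(y)],\ldots,[\deg_d(x)>\deg_d(y)]\bigr)=1.
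\end{equation}
We use the verifier that Lemma~\ref{lem:simulate} provides for this test.

For soundness, suppose that all vertices of a network $G$ accept.
Then some annotated tree passes the test, so it encodes relations $E,<_1,\ldots,<_d$ on $V(G)$ that satisfy $\psi$.
By Fact~\ref{fact:degrees}, we have $x<_iy$ if and only if $\deg_i(x)>\deg_i(y)$.
Thus \eqref{eq:decode} and \eqref{eq:check} give $(x,y)\in E$ for every neighbor $y$ of $x$.
The number of these neighbors is $\deg(x)$, which is the out-degree of $x$ in $E$.
Hence $E$ is the adjacency relation of $G$, and $G$ satisfies $\varphi$.

For completeness, suppose that $G$ has cliquewidth at most $k$ and satisfies $\varphi$.
Take the tree $T$ from Theorem~\ref{thm:structure}.
By Fact~\ref{fact:nlc}, an NLC-decomposition on $T$ with label set $Q$ encodes $G$.
Take the linear orders from Lemma~\ref{lem:orders}.
They have width at most $2$ on $T$, so they are also encoded by NLC-decompositions on $T$ with label set $Q$.
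These decompositions, their degree tables, and the run of the automaton give annotations of $\Oh(\log n)$ bits that pass the test.
Since $T$ has a routing in $G^2$ of load at most $c$, Lemma~\ref{lem:simulate} gives certificates of $\Oh(\log n)$ bits.
\end{proof}

In these certificates, only the states of the automaton depend on $\varphi$.
So the sentence contributes just an additive constant to their size.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Apply the preceding construction to the sentence saying that the marked set satisfies $\varphi$.
We extend its test.
Take an automaton for $\varphi(S)$ from Fact~\ref{fact:automaton}, treating membership in $S$ as part of the color.
For each node $u$ and each state $\sigma$ of this automaton, let $m(u,\sigma)$ be the maximum weight of a set $S\subseteq X(u)$ that leads to the state $\sigma$ at $u$, or $-\infty$ if there is none.
Add these values and the total weight of the marked vertices in $X(u)$ to the annotation of $u$.
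This takes $\Oh(\log n)$ bits.

At a leaf, the new values are checked against the input.
At a node $u$ with children $v$ and $v'$, the marked weight must be the sum of the marked weights at the children.
Also, $m(u,\sigma)$ must be the maximum of $m(v,\tau)+m(v',\tau')$ over the pairs $(\tau,\tau')$ that produce $\sigma$ at $u$.
By induction, these checks force all values to be correct.
At the root, we check that the marked weight equals the maximum of $m(u,\sigma)$ over the accepting states $\sigma$.
The original test guarantees that the decomposition encodes $G$, so this last check holds exactly when the marked set is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex-minors}]
We use four known results.
\begin{itemize}
\item Graphs with no vertex-minor isomorphic to a fixed circle graph have bounded rankwidth~\cite{GKMW23}.
\item Graphs of rankwidth at most $r$ have cliquewidth less than $2^{r+1}$~\cite{OS06}.
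\item In every infinite sequence of graphs of bounded rankwidth, some graph is isomorphic to a vertex-minor of a later one~\cite{Oum08}.
\item Having a vertex-minor isomorphic to a fixed graph is expressible in $\CMSO_1$~\cite{CO07}.
\end{itemize}
By the first two, $\cgC$ has rankwidth at most some $r$, and it has bounded cliquewidth.
Consider the graphs outside $\cgC$ whose vertex-minors with fewer vertices all belong to $\cgC$.
They have rankwidth at most $r+1$, as deleting a vertex decreases the rankwidth by at most $1$.
By the third result, they have bounded size.
By the fourth, membership in $\cgC$ is therefore a $\CMSO_1$ property.
All graphs with this property have bounded cliquewidth, so Theorem~\ref{thm:main} certifies it on the class of all graphs.
\end{proof}

\section{Quantifying over edges}\label{sec:mso2}

We prove Theorem~\ref{thm:mso2} by a cut-and-paste argument of the kind used in~\cite{GS16}.
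Fix an integer $d\geq2$ with $2/(d+1)<\varepsilon$, and let $s$ be a large integer.
Take two independent sets $M$ and $M'$ of size $s$, with all edges between them.
For each $\alpha\in[s]^d$, add a \emph{left star} that has $\alpha_i$ leaves of color $i$ for every $i\in[d]$, and join all its leaves to all of $M$.
Add \emph{right stars} in the same way, with leaves joined to $M'$.

This graph is connected and has $n=\Theta(s^{d+1})$ vertices.
It has cliquewidth at most $4$: we can build the two sides separately, using two labels for the stars and one for each of $M$ and $M'$, and then join $M$ to $M'$.
Fix identifiers for its vertices.
For $A,B\subseteq[s]^d$, let $G(A,B)$ be the network in which further colors distinguish $M$, $M'$, the centers of the left stars indexed by $A$, and the centers of the right stars indexed by $B$.

Let $L$ and $L'$ be the sets of leaves of color $i$ in a left star and in a right star.
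We have $|L|=|L'|$ if and only if there are $U\subseteq M$ and $U'\subseteq M'$ with perfect matchings between $L$ and $U$, between $U$ and $U'$, and between $U'$ and $L'$.
Consequently, there is an $\MSO_2$ sentence, depending only on $d$, that holds in $G(A,B)$ if and only if $A\cap B=\emptyset$.

Suppose that a verifier certifies this sentence with $b$ bits on these networks.
For every $A\subseteq[s]^d$, fix accepted certificates for $G(A,\bar A)$, where $\bar A=[s]^d\setminus A$.
If $2s(b+1)<s^d$, then two distinct sets $A_1$ and $A_2$ have the same certificates on $M\cup M'$.
We may assume that $A_1\not\subseteq A_2$.
In $G(A_1,\bar A_2)$, use the certificates for $A_1$ on the left stars, those for $A_2$ on the right stars, and the common ones on $M\cup M'$.
Every vertex sees the same as in one of the two accepted networks.
So all vertices accept, although $A_1\cap\bar A_2\neq\emptyset$.
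This contradicts soundness.
Hence
\[b\geq s^{d-1}/2-1=\Omega\bigl(n^{1-2/(d+1)}\bigr),\]
which proves Theorem~\ref{thm:mso2}.

\end{document}
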